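\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\wt}{wt}

\title{A short proof that almost all $k$-SAT functions are unate}
\author{Claude}
\date{Autonomous unpublished manuscript}

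\begin{document}

\begin{abstract}
How many boolean functions of $n$ variables can be written as a $k$-SAT formula?
For fixed $k\ge2$ the answer is $(1+o(1))2^{n+\binom nk}$, as conjectured by Bollob\'as, Brightwell, and Leader.
Dong, Mani, and Zhao reduced the conjecture to a Tur\'an problem, which they solved for small $k$ and, later with Balogh and Lidick\'y, for all $k$.

We give a short, self-contained proof for all $k$.
Two double counts replace the flag algebra certificate, a direct entropy argument replaces the hypergraph container theorem, and a single packing argument replaces most of the stability analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns a counting problem posed by Bollob\'as, Brightwell, and Leader~\cite{BBL03}:
\begin{quote}
For fixed $k\ge 2$ and large $n$, how many functions $\{0,1\}^n\to\{0,1\}$ have a $k$-SAT formula, and what structure do most of them share?
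\end{quote}
A \emph{literal} is a variable $x$ or its negation $\ol x$, and a \emph{clause} is a conjunction of $k$ literals on distinct variables, written as a product.
A \emph{formula} is a set of clauses. It defines the function that equals $1$ when at least one of its clauses is satisfied, and the functions that arise in this way are the \emph{$k$-SAT functions}.
A clause or formula with no negative literal is \emph{monotone}.
A formula in which no variable occurs with both signs is \emph{unate}, and so is the function it defines.

A unate formula can be recovered from its function.
Indeed, the function depends on every variable that occurs, and is increasing or decreasing in that variable according to its sign. Once the signs are made positive, the clauses correspond to the minimal satisfying assignments.
Counting the unate formulae that use every variable, we find at least
\begin{equation}\label{eq:lower}
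2^n\Bigl(2^{\binom nk}-n2^{\binom{n-1}k}\Bigr)=\Bigl(1-n2^{-\binom{n-1}{k-1}}\Bigr)2^{n+\binom nk}
\end{equation}
unate $k$-SAT functions.

The Bollob\'as--Brightwell--Leader conjecture asserts that these are almost all of the $k$-SAT functions.
Allen~\cite{All07} proved it for $k=2$ (see also~\cite{IK09}), and Ilinca and Kahn~\cite{IK12} proved it for $k=3$ using hypergraph regularity.
Dong, Mani, and Zhao~\cite{DMZ} reduced it, for each $k$, to a Tur\'an problem. Their reduction uses the hypergraph container theorem~\cite{BMS15,ST15} and a long stability argument.
They solved the Tur\'an problem for $k=4$ using a theorem of F\"uredi and Maleki~\cite{FM17}, and an appendix by Mani and Yu settled $k=5$ by computer.
Balogh, Dong, Lidick\'y, Mani, and Zhao~\cite{BDLMZ} then proved the conjecture for every $k$. They kept the reduction, and solved the Tur\'an problem by a lemma of F\"uredi~\cite{Fur92} for $k\le3$ and by a flag algebra inequality, found by computer, for $k\ge4$.

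Our aim is a much shorter proof of the whole result.
Apart from the basic properties of entropy, the only result we quote is the Loomis--Whitney inequality.

\subsection{Strategy}
Following Ilinca and Kahn~\cite{IK12}, we count formulae with no superfluous clause.

\begin{defn}[Minimal formula]
A \emph{witness} for a clause $C$ of a formula $G$ is an assignment under which $C$ is the only satisfied clause of $G$.
The formula is \emph{minimal} if each of its clauses has a witness.
Let $I(n)$ be the number of minimal formulae on $n$ variables.
\end{defn}

\begin{example}
In $\{xy,xz,y\ol z\}$ the clause $xy$ has no witness: when $x=y=1$, either value of $z$ satisfies another clause.
\end{example}

Each $k$-SAT function has at least one minimal formula, so it suffices to bound $I(n)$.
Minimality is preserved by deleting clauses and by permuting or negating variables.

We keep the overall plan of~\cite{IK12,DMZ,BDLMZ}: first show that most minimal formulae are close to unate, and then that most of these are exactly unate.
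Each of its three ingredients becomes simpler.

The first ingredient is the Tur\'an inequality.
For $k\le10$ we derive it from the degree argument familiar from Mantel's theorem. One further double count handles all larger $k$.

The second is a container, that is, a formula that has few forbidden patterns and nearly contains a given minimal formula.
We take a random minimal formula, reveal its clauses through $O(\sqrt n)$ variables, and let the container consist of the clauses that are not too unlikely given this information.
This works because a little conditioning makes the remaining clauses nearly independent. That principle is well known from exchangeable arrays~\cite{Ald81} and pinning lemmas~\cite{Mon08,RT12}, and Kozma and Samotij~\cite{KS23} applied it to subgraph counts.

The third is the passage from nearly unate to unate, which is the longest part of~\cite{DMZ,BDLMZ}.
A non-monotone clause forbids many small sets of monotone clauses.
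We take one maximum packing of these sets, for all non-monotone clauses at once, and show that it costs more than the non-monotone clauses can gain.
The comparison of packings with covers is taken from \cite[Section~8]{IK12} and \cite[Section~7.4]{DMZ}.
What is new is to pack the forbidden sets themselves and to cover by sets of variables of all sizes.
This removes the separate steps of~\cite{DMZ} for clauses with two or more negative literals, along with the common neighborhood estimates, the orientation lemma, and the final application of Shearer's inequality.

\subsection{Partially directed hypergraphs}
The extremal problem is phrased in terms introduced in~\cite{DMZ}.

\begin{defn}[$k$-PDG]
A \emph{partially directed $k$-graph}, or \emph{$k$-PDG}, is a $k$-uniform hypergraph in which some edges are \emph{directed}, each towards one of its own vertices.
It is \emph{$\vec T_k$-free} if there are no $(k-2)$-set $W$ and distinct vertices $a,y,z\notin W$ such that
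\[
W\cup\{a,y\},\qquad W\cup\{a,z\},\qquad W\cup\{y,z\}
\]
are all edges and the first is directed towards $y$. The other two may be directed or not.
\end{defn}

\subsection{Results}

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $c>0$ such that the numbers of unate $k$-SAT functions, of $k$-SAT functions, and of minimal formulae on $n$ variables are all
\[
\bigl(1+O(2^{-cn})\bigr)2^{n+\binom nk}.
\]
In particular, almost all $k$-SAT functions are unate.
\end{theorem}

The extremal input is the following bound. What matters is that $8/5>\log_23$, as $2^8>3^5$.

\begin{theorem}\label{thm:turan}
Fix $k\ge2$. If a $\vec T_k$-free $k$-PDG on $n$ vertices has $\alpha\binom nk$ undirected edges and $\beta\binom nk$ directed edges, then
\[
\alpha+\tfrac85\beta\le1+O(1/n).
\]
\end{theorem}

\begin{rem}
The counting theorems of~\cite{DMZ} involve a density $\pi(\mathcal F_k,\theta)\ge1$, the limiting maximum of $\alpha+\theta\beta$ over $k$-PDGs avoiding a family $\mathcal F_k$ that includes $\vec T_k$.
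Theorem~\ref{thm:turan} gives $\pi(\mathcal F_k,\theta)=1$ for all $k$ and all $\theta\le8/5$.
So our two theorems imply their estimate $2^{(\pi(\mathcal F_k,\log_23)+o(1))\binom nk}$, and both the hypothesis and the conclusion of their conditional asymptotic formula.
\end{rem}

\subsection{Outline}
The proof has three parts.

\smallskip
\emph{Part I. The extremal problem.}
Section~\ref{s:turan} proves Theorem~\ref{thm:turan}.

\smallskip
\emph{Part II. Approximate structure.}
After recording some standard estimates in Section~\ref{s:tools}, we construct the container in Section~\ref{s:container}. In Section~\ref{s:far} we deduce that few minimal formulae are far from unate.

\smallskip
\emph{Part III. Exact structure.}
Section~\ref{s:near} counts the remaining formulae and proves Theorem~\ref{thm:main}.

\smallskip
Throughout, $k\ge2$ is fixed, $n$ is sufficiently large, and logarithms have base $2$.
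Constants in $O(\cdot)$ depend only on $k$, while $o(\cdot)$ and $\Omega(\cdot)$ may also depend on other fixed parameters.
We identify the variables with $[n]$, and write $S+y$ and $S-y$ for $S\cup\{y\}$ and $S\setminus\{y\}$.
For a formula $G$, we write $G[U]$ for the set of its clauses whose variables all lie in $U$.

\section{The Tur\'an density problem}\label{s:turan}

Fix a $\vec T_k$-free $k$-PDG on $n$ vertices with $e$ edges in total, and let $\cD$ be its set of directed edges. The quantity
\[
g=\frac nk\binom n{k-1}-e
\]
is at least the number of non-edges, and exceeds that number by $O(n^{k-1})$.
For a $(k-1)$-set $X$, let $\Gamma(X)$ be the set of $z\notin X$ such that $X+z$ is an edge, and put $q(X)=|\Gamma(X)|/n$.
If $S\in\cD$ is directed towards $y$, put $q_S=q(S-y)$, so that $0<q_S<1$.

\begin{lemma}\label{lem:counts}
We have
\begin{align}
g&\ge\frac1k\sum_{S\in\cD}\left(\frac{1-q_S}{q_S}+(k-1)\frac{q_S}{1-q_S}\right),\label{eq:count1}\\
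g&\ge\frac{k-1}2\sum_{S\in\cD}\left(q_S-\frac1n\right).\label{eq:count2}
\end{align}
\end{lemma}

\begin{proof}
Let $S=X+y$ be directed towards $y$. Being $\vec T_k$-free means that
\begin{equation}\label{eq:local}
\text{for each $z\in\Gamma(X)-y$, the only edges inside $S+z$ are $X+y$ and $X+z$.}
\end{equation}
If $X'\ne X$ is another $(k-1)$-subset of $S$, then any $z\in\Gamma(X)\cap\Gamma(X')$ lies outside $S$ and violates~\eqref{eq:local}. Hence $q(X')\le1-q_S$.

Every $(k-1)$-set $Y$ lies in exactly $nq(Y)$ edges, so
\[
\sum_{\text{edges }S}\ \sum_{Y\in\binom S{k-1}}\left(\frac1{q(Y)}-1\right)\le n\binom n{k-1}-ke=kg.
\]
All terms on the left are nonnegative. A directed edge $S$ contributes one term equal to $(1-q_S)/q_S$ and $k-1$ terms that are at least $q_S/(1-q_S)$. This proves~\eqref{eq:count1}.

There are $\sum_{S\in\cD}(nq_S-1)$ pairs $(S,z)$ as in~\eqref{eq:local}.
Each resulting set $S+z$ contains exactly two edges, so it arises from at most two pairs and contains $k-1$ non-edges.
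Since a non-edge lies in at most $n$ sets of size $k+1$, we obtain~\eqref{eq:count2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We must show that $g\ge\frac35|\cD|-O(n^{k-1})$.
If $k\le10$, then \eqref{eq:count1} and the AM--GM inequality give
\[
g\ge\frac{2\sqrt{k-1}}k\,|\cD|\ge\frac35|\cD|.
\]
If $k\ge9$, drop the second summand in~\eqref{eq:count1}, add~\eqref{eq:count2}, and apply AM--GM again:
\[
2g+O(n^{k-1})\ge\sum_{S\in\cD}\left(\frac1{kq_S}+\frac{k-1}2q_S-\frac1k\right)
\ge\left(\sqrt{2-\frac2k}-\frac1k\right)|\cD|\ge\frac{11}9|\cD|\ge\frac65|\cD|.\qedhere
\]
\end{proof}

\section{Hypergraph tools}\label{s:tools}

Everything in this section is standard.
We shall repeatedly use the following consequence of $\sum_{i\le s}\binom mi\le(\mathrm{e}m/s)^s$: for small $\epsilon>0$,
\begin{equation}\label{eq:binom}
\text{a set of size $O(m)$ has at most $2^{O(\sqrt\epsilon\,m)}$ subsets of size $O(\epsilon m)$.}
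\end{equation}

\subsection{Counting blowups}
The \emph{blowup} $F[2]$ of a formula $F$ has two variables $x,x'$ for each variable $x$ of $F$. It consists of the $2^k$ \emph{copies} of each clause of $F$, obtained by priming any subset of the variables of the clause.
An \emph{embedding} of $F$ in a formula $K$ is an injection of variables that takes each clause of $F$, with its signs, to a clause of $K$.
The next lemma is a counting form of a theorem of Erd\H os~\cite{Erd64}.

\begin{lemma}\label{lem:blowup}
Let $F$ be a fixed formula on $v$ variables, and let $K$ be a formula on $[n]$. If $F$ has $\rho n^v$ embeddings in $K$, then $F[2]$ has at least $(\rho^{2^v}-o(1))n^{2v}$ embeddings in $K$.
\end{lemma}

\begin{proof}
Let $Q\subseteq[n]^v$ be the set of embeddings of $F$, and choose $x_1,x_1',\dots,x_v,x_v'\in[n]$ uniformly and independently. Let $\rho_i$ be the probability that
\[
\{x_1,x_1'\}\times\dots\times\{x_i,x_i'\}\times\{x_{i+1}\}\times\dots\times\{x_v\}\subseteq Q.
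\]
Conditioning on everything except $x_i,x_i'$ and applying Cauchy--Schwarz gives $\rho_i\ge\rho_{i-1}^2$.
Thus $\rho_v\ge\rho^{2^v}$. The $2v$ chosen variables are distinct with probability $1-o(1)$.
\end{proof}

\subsection{Shadows}
For a family $\cM$ of $j$-subsets of $[n]$, let $d(\cM)=j!\,|\cM|/n^j\le1$ be its \emph{density}. Its \emph{shadow} $\partial\cM$ is the family of $(j-1)$-sets contained in a member of $\cM$.
We need a weak form of the Kruskal--Katona theorem.

\begin{lemma}\label{lem:shadow}
If $j\ge1$, $\lambda>0$ and $d(\cM)\le\lambda^j$, then $d(\cM)\le\lambda\,d(\partial\cM)$.
\end{lemma}

\begin{proof}
We may assume that $\cM$ is nonempty.
The Loomis--Whitney inequality~\cite{LW49} states that a nonempty $Q\subseteq[n]^j$ satisfies $|Q|^{j-1}\le\prod_{i=1}^j|Q_i|$, where $Q_i$ is the projection omitting coordinate $i$.
Taking $Q$ to be the set of all orderings of members of $\cM$ gives $d(\cM)^{j-1}\le d(\partial\cM)^j$.
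Now multiply by $d(\cM)\le\lambda^j$.
\end{proof}

\section{Containers via entropy}\label{s:container}

\subsection{Conflicts and non-minimal formulae}
Call a formula \emph{simple} if it has at most one clause on each $k$-set of variables.
We need only two forbidden patterns. Both, and the argument showing that they are forbidden, come from~\cite[Sections~4.1 and~6.1]{DMZ}.

\begin{defn}[Conflict]\label{def:conflict}
A \emph{conflict} is a formula of one of the following forms:
\begin{enumerate}
\item[(a)] two clauses $C,D$ on the same $k$-set that differ in at least two signs;
\item[(b)] three clauses $C,D,E$ on distinct $k$-subsets of a $(k+1)$-set, such that the variable missing from $C$ has opposite signs in $D$ and $E$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:conflict}
The blowup of two distinct clauses on the same $k$-set is not minimal. The blowup of a conflict has a subformula that is simple and not minimal.
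\end{lemma}

\begin{proof}
Let $C$ be a clause on $S$, and let $C^*$ consist of $C$ and its $k$ copies with exactly one primed variable.
A witness $w$ for $C$ in any formula containing $C^*$ must give $x$ and $x'$ opposite values for every $x\in S$. So every literal on $S$ is true under $w$ either as it stands or after priming.

If $D\ne C$ is another clause on $S$, then $w$ satisfies the copy $D'$ of $D$ primed where $D$ differs from $C$.
Hence $C^*\cup\{D'\}$ is not minimal. It is simple when $D'$ has at least two primes, as in~(a).

In~(b) the whole blowup is simple. Let $y$ be the variable missing from $C$. Since $w$ satisfies $y$ or $\ol y$, it satisfies a copy of $D$ or of $E$. So $C$ has no witness in the blowup.
\end{proof}

The first assertion and Lemma~\ref{lem:blowup} immediately give the following, uniformly in $G$.

\begin{cor}\label{cor:simple}
If $G$ is a minimal formula on $[n]$, then only $o(n^k)$ of the $k$-sets $S$ have $|G[S]|\ge2$.
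\end{cor}

\subsection{Constructing the container}
The \emph{weight} of a formula $K$ is the logarithm of its number of simple subformulae:
\[
\wt(K)=\sum_{S\in\binom{[n]}k}\log\bigl(1+|K[S]|\bigr).
\]
We write $H(\cdot)$ for Shannon entropy; see~\cite[Section~1]{Sam26} for its basic properties.

\begin{prop}\label{prop:container}
For infinitely many $n$, let $\cA=\cA_n$ be a nonempty family of minimal formulae on $[n]$ that is invariant under permutations of $[n]$. Then there are $G\in\cA$ and a formula $K$ on $[n]$ such that
\begin{enumerate}
\item[(a)] $|G\setminus K|=o(n^k)$;
\item[(b)] $\wt(K)\ge\log|\cA|-o(n^k)$;
\item[(c)] for each fixed $m$, only $o(n^m)$ of the $m$-sets $U$ have a conflict in $K[U]$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $G\in\cA$ uniformly at random, and put $t=2k+2$ and $\tau=1/\log n$.
For a $k$-set $S$ and an $r$-set $R$ disjoint from it, let
\[
h(r)=H\bigl(G[S]\bigm|G[R\cup S]\setminus G[S]\bigr).
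\]
By symmetry this depends only on $r$. It lies in $[0,2^k]$, and it is nonincreasing in $r$ because further conditioning cannot increase entropy.
By pigeonhole there is $r=O(\sqrt n)$ with
\[
h(r)-h(r+t)=O(n^{-1/2}).
\]
Fix an $r$-set $R$. For $U$ disjoint from $R$, write $Y_U=G[R\cup U]\setminus G[U]$.
Define a random formula $K$, with no clauses meeting $R$, by setting
\[
K[S]=\{\text{clauses $C$ on $S$}:\PP(C\in G\mid Y_S)\ge\tau\}
\]
for each $k$-set $S$ disjoint from $R$. We estimate three expectations.

\smallskip
\emph{Missed clauses.}
Only $o(n^k)$ clauses meet $R$, and every other clause lies in $G\setminus K$ with probability at most $\tau$. So $\EE|G\setminus K|=o(n^k)$.

\smallskip
\emph{Weight.}
Let $S$ be a $k$-set disjoint from $R$. Let $Z$ be the indicator of the event that $G[S]\subseteq K[S]$ and $|G[S]|\le1$.
By the previous step, Corollary~\ref{cor:simple} and symmetry, $\PP(Z=0)=o(1)$.
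Given $Y_S$ and $Z=1$, there are at most $1+|K[S]|$ possible values of $G[S]$. Hence
\[
H(G[S]\mid Y_S)\le H(Z)+2^k\,\PP(Z=0)+\EE\log(1+|K[S]|)=\EE\log(1+|K[S]|)+o(1).
\]
The clauses of $G$ that meet $R$ have entropy $o(n^k)$ and determine every $Y_S$. Revealing them first gives
\[
\log|\cA|=H(G)\le o(n^k)+\sum_{S\cap R=\emptyset}H(G[S]\mid Y_S)\le\EE\wt(K)+o(n^k).
\]

\smallskip
\emph{Bad sets.}
Call a $t$-set $U$ \emph{bad} if $K[U]$ has a simple non-minimal subformula.
Fix a $t$-set $U$ disjoint from $R$.
Let $\mu$ be the conditional law of $G[U]$ given $Y_U$. Let $\pi$ be the product, over all $S\in\binom Uk$, of the conditional laws of $G[S]$ given $Y_S$.
Both are determined by $Y_U$, and their relative entropy $\Delta=\sum_F\mu(F)\log(\mu(F)/\pi(F))$ satisfies
\[
\EE\Delta=\sum_{S\in\binom Uk}H(G[S]\mid Y_S)-H(G[U]\mid Y_U)\le\binom tk\bigl(h(r)-h(r+t)\bigr)=O(n^{-1/2}).
\]
For the inequality, expand $H(G[U]\mid Y_U)$ by the chain rule. The term for $S$ is conditioned on part of $G[R\cup U]\setminus G[S]$, so it is at least $h(r+t-k)\ge h(r+t)$.

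Jensen's inequality gives $\Delta\ge-\log\pi(\operatorname{supp}\mu)\ge0$, and $\mu$ is supported on minimal formulae.
If $F\subseteq K[U]$ is simple and not minimal, then a sample from $\pi$ contains $F$, and so lies outside $\operatorname{supp}\mu$, with probability at least $\tau^{\binom tk}$.
Thus $\Delta\ge\tau^{\binom tk}$ whenever $U$ is bad.
By Markov's inequality, $U$ is bad with probability $o(1)$.
As only $o(n^t)$ of the $t$-sets meet $R$, the expected number of bad sets is $o(n^t)$.

\smallskip
By Markov's inequality again, outside an event of probability $o(1)$, property~(a) holds and there are $o(n^t)$ bad sets.
Since always $\wt(K)=O(n^k)$, the exceptional event contributes $o(n^k)$ to $\EE\wt(K)$. So some outcome outside it also satisfies~(b). Fix such an outcome.

Let $F$ be a conflict, on $v\le k+1$ variables.
By Lemma~\ref{lem:conflict}, every $t$-set containing the image of an embedding of $F[2]$ in $K$ is bad. As $2v\le t$, there are only $o(n^{2v})$ such embeddings.
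By Lemma~\ref{lem:blowup}, $F$ has $o(n^v)$ embeddings in $K$. Summing over the finitely many possible $F$ gives~(c).
\end{proof}

\section{Formulae far from unate}\label{s:far}

Say that a formula on $[n]$ is \emph{$\epsilon$-far from unate} if more than $\epsilon n^k$ clauses must be deleted to make it unate.

\begin{prop}\label{prop:far}
For each $\epsilon>0$, at most $2^{\binom nk-\Omega(n^k)}$ minimal formulae on $[n]$ are $\epsilon$-far from unate.
\end{prop}

\begin{proof}
Let $\cA$ be the family of these formulae, and suppose that $\log|\cA|\ge\binom nk-o(n^k)$ along an infinite sequence of $n$.
Take $G\in\cA$ and $K$ from Proposition~\ref{prop:container}.
Let $\alpha$ and $\beta$ be the proportions of $k$-sets that carry exactly one and exactly two clauses of $K$.
Any three clauses on one $k$-set include two that differ in at least two signs, so by~(c) only $o(n^k)$ sets carry more than two. Hence~(b) gives
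\begin{equation}\label{eq:big}
\alpha+\beta\log3\ge1-o(1).
\end{equation}

Suppose that $K[U]$ has no conflict. Form a $k$-PDG on $U$ whose edges are the $k$-sets carrying a clause. If a set carries two clauses, direct it towards the unique variable at which they differ.
This $k$-PDG is $\vec T_k$-free. Otherwise we could choose clauses on $W\cup\{a,z\}$ and $W\cup\{y,z\}$, and then a clause on $W\cup\{a,y\}$ with the opposite sign at $y$, to obtain a conflict.

Apply Theorem~\ref{thm:turan} and average over all $m$-sets $U$. By~(c) we get $\alpha+\frac85\beta\le1+O(1/m)+o(1)$ for each fixed $m$, and therefore $\alpha+\frac85\beta\le1+o(1)$.
Comparing with~\eqref{eq:big} gives $\beta=o(1)$ and $\alpha=1-o(1)$.

Consequently, for all but $o(n^{2k-1})$ sets $U$ of size $2k-1$, the formula $K[U]$ has no conflict and has exactly one clause on every $k$-subset of $U$.
Such a formula is unate. Indeed, two clauses through a variable $y$ that share $k-1$ variables give $y$ the same sign, by Definition~\ref{def:conflict}(b). Moreover, any two $k$-subsets of $U$ through $y$ are linked by exchanges of one variable at a time that keep $y$.

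Let $m(\ell)$ be the number of clauses of $K$ containing the literal $\ell$.
A clause containing $y$ and a clause containing $\ol y$ either share a second variable or span a $(2k-1)$-set on which $K$ is not unate.
So $\sum_ym(y)m(\ol y)=o(n^{2k-1})$, and Cauchy--Schwarz yields
\[
\sum_y\min\{m(y),m(\ol y)\}\le\Bigl(n\sum_ym(y)m(\ol y)\Bigr)^{1/2}=o(n^k).
\]
For each variable, delete the clauses containing its rarer literal. This makes $K$ unate at the cost of $o(n^k)$ clauses.
By~(a) the same can be done for $G$, contradicting $G\in\cA$.
\end{proof}

\section{Formulae close to unate}\label{s:near}

For disjoint sets $A,B$ with $|A|+|B|=k$, write $A\ol B$ for the clause with positive variables $A$ and negative variables $B$. We identify monotone clauses with $k$-sets.
For a formula $G$, let $G^+$ be its set of monotone clauses and let $G^-=G\setminus G^+$.
For each variable $b$, define two families of $(k-1)$-subsets of $[n]-b$:
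\[
P_b=\{A:Ab\in G\},\qquad M_b=\{A:A\ol b\in G\}.
\]
Call $G$ \emph{normalized} if negating a set of variables cannot increase $|G^+|$.
Every formula can be normalized by negating some variables, and a normalized formula has $|P_b|\ge|M_b|$ for all $b$.

\begin{defn}[Thin formula]
A formula $G$ is \emph{$\delta$-thin} if
\begin{enumerate}
\item[(T1)] for every conjunction $T$ of $k-1$ literals, at most $\delta n$ variables $b$ have $T\ol b\in G$, and
\item[(T2)] $d(M_b)\le\delta^{k-1}$ for every variable $b$.
\end{enumerate}
\end{defn}

Both conditions depend only on $G^-$. By choosing a negative literal last, we see that (T1) has the following consequence for every set $J$ of fewer than $k$ variables:
\begin{equation}\label{eq:few}
\text{at most $O(\delta n^{k-|J|})$ clauses $A\ol B\in G$ have $J\subseteq A\cup B$ and $B\not\subseteq J$.}
\end{equation}

\subsection{Most normalized formulae are thin}
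The next lemma is a condensed version of arguments in~\cite[Sections~6.2 and~7.2.1]{DMZ}, which in turn extend~\cite{IK12}.

\begin{lemma}\label{lem:thick}
For each $\delta>0$, the number of normalized minimal formulae on $[n]$ that are not $\delta$-thin is at most
\[
2^{\binom nk-\Omega(n^k)}+2^{\binom{n-1}{k-1}-2n}I(n-1).
\]
\end{lemma}

\begin{proof}
Take $\eta>0$ small in terms of $\delta$, and then $\epsilon>0$ small in terms of $\eta$.
By Proposition~\ref{prop:far}, we need only count those $G$ that are not $\epsilon$-far from unate.
As $G$ is normalized, $|G^-|\le\epsilon n^k$. By~\eqref{eq:binom} there are at most $2^{O(\sqrt\epsilon\,n^k)}$ choices for $G^-$.

\smallskip
\emph{Case 1: for some $T$, the set $W=\{b:T\ol b\in G\}$ has more than $\eta n$ elements.}
Fix $b_0\in W$. A witness for $T\ol{b_0}$ sets every variable of $W-b_0$ to $1$, so no $k$-subset of $W-b_0$ lies in $G^+$.
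Thus $G^-$ determines at least $\binom{\lfloor\eta n\rfloor}k$ sets that $G^+$ avoids.

\smallskip
\emph{Case 2: for some $b$, at least $\eta^2n^k$ sets of size $k$ have the form $A\cup A'$ with $A\in P_b$ and $A'\in M_b$.}
None of these sets lies in $G^+$, since a witness for it would satisfy $Ab$ or $A'\ol b$.
They are determined by $G^-$ and the pair $(b,P_b)$, and there are $2^{O(n^{k-1})}$ choices for this pair.

\smallskip
Since $\epsilon$ is small in terms of $\eta$, these two cases account for at most $2^{\binom nk-\Omega(n^k)}$ formulae.

\smallskip
\emph{Case 3: neither of the above holds.}
Now (T1) holds with $\eta$ in place of $\delta$. So (T2) fails, and some $b$ has $d(P_b)\ge d(M_b)>\delta^{k-1}$.
We show that there are few possibilities for the clauses through $b$.

For a $(k-2)$-set $J\subseteq[n]-b$, let $p_J$ and $m_J$ be the numbers of members of $P_b$ and $M_b$ containing $J$.
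The sum $\sum_Jp_Jm_J$ counts triples $(J,A,A')$ with $A\in P_b$, $A'\in M_b$ and $J\subseteq A\cap A'$. In each triple either $A=A'$ or $|A\cup A'|=k$. As Case~2 fails, the sum is $O(\eta^2n^k)$, and Cauchy--Schwarz gives
\[
\sum_J\min\{p_J,m_J\}=O(\eta n^{k-1}).
\]
Color $J$ \emph{positive} if $p_J\ge m_J$, and \emph{negative} otherwise.
Let $P^*$ be the family of $(k-1)$-subsets of $[n]-b$ all of whose $(k-2)$-subsets are positive. Define $M^*$ in the same way from the negative sets.
Every member of $P_b\setminus P^*$ contains a negative set, and every member of $M_b\setminus M^*$ contains a positive one. Hence
\begin{equation}\label{eq:except}
|P_b\setminus P^*|+|M_b\setminus M^*|\le\sum_J\min\{p_J,m_J\}=O(\eta n^{k-1}).
\end{equation}
In particular, $P^*$ and $M^*$ both have density at least $\delta^{k-1}/2$. So both colors occur, which forces $k\ge3$.

The families $P^*$ and $M^*$ are disjoint, so the smaller has density at most $1/2$. Their shadows are also disjoint.
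Applying Lemma~\ref{lem:shadow} to the smaller family with $\lambda=2^{-1/(k-1)}$, and to the other with $\lambda=1$, gives
\[
1\ge d(\partial P^*)+d(\partial M^*)\ge d(P^*)+d(M^*)+\bigl(2^{1/(k-1)}-1\bigr)\delta^{k-1}/2.
\]
Therefore $|P^*|+|M^*|\le\binom{n-1}{k-1}-\gamma n^{k-1}$, where $\gamma>0$ depends only on $k$ and $\delta$.

To specify $G$, we choose $b$, the coloring, the families $P_b\cap P^*$ and $M_b\cap M^*$, the remaining clauses through $b$, and the minimal formula $G[[n]-b]$.
There are only $O(\eta n^{k-1})$ remaining clauses through $b$, by~\eqref{eq:except} and by~\eqref{eq:few} for the set $\{b\}$ with $\eta$ in place of $\delta$.
So the number of formulae in Case~3 is at most
\[
n\cdot2^{n^{k-2}}\cdot2^{\binom{n-1}{k-1}-\gamma n^{k-1}}\cdot2^{O(\sqrt\eta\,n^{k-1})}\cdot I(n-1)\le2^{\binom{n-1}{k-1}-2n}I(n-1),
\]
since $k\ge3$ and $\eta$ is small in terms of $\gamma$.
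\end{proof}

\subsection{Most thin formulae are monotone}

\begin{lemma}\label{lem:thin}
There is $\delta>0$ such that at most $2^{\binom nk-\Omega(n)}$ minimal formulae on $[n]$ are $\delta$-thin and not monotone.
\end{lemma}

\begin{proof}
Fix a nonempty $\delta$-thin set $N$ of non-monotone clauses. An \emph{obstruction} for $N$ is a family of $k$-sets of the form
\[
\{S\}\cup\{S-a+b:b\in B\},\qquad\text{where }A\ol B\in N,\quad A\subseteq S\subseteq[n]\setminus B,\quad|S|=k,\quad a\in S.
\]
If $G$ is minimal and $G^-=N$, then $G^+$ contains no obstruction. Otherwise a witness for $S$ would have to set every $b\in B$ to $0$, and would then satisfy $A\ol B$.

Fix a largest collection of pairwise disjoint obstructions, and let $\nu=\nu(N)$ be its size.
Each obstruction has at most $k+1$ members, so the number of minimal $G$ with $G^-=N$ is at most
\begin{equation}\label{eq:cost}
2^{\binom nk}\bigl(1-2^{-k-1}\bigr)^\nu\le2^{\binom nk-\nu/2^{k+1}}.
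\end{equation}
It remains to bound the number of $N$ with a given value of $\nu$.

The union $\cU$ of the chosen obstructions has at most $(k+1)\nu$ members, and by maximality it meets every obstruction.
Put $\kappa=1/(2(k+1)!)$. Call a set $J$ of fewer than $k$ variables \emph{heavy} if it lies in at least $\kappa n^{k-|J|}$ members of $\cU$.
Each member of $\cU$ has $2^k$ subsets, so
\begin{equation}\label{eq:heavy}
\sum_{J\text{ heavy}}n^{k-|J|}=O(\nu).
\end{equation}
In particular, there are $O(\nu/n)$ heavy sets.

\begin{claim}\label{claim:heavy}
Every clause $A\ol B\in N$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] some heavy set $J\subseteq A\cup B$ does not contain $B$;
\item[(ii)] $B$ is a single variable $b$, and $A-a+b$ is heavy for every $a\in A$.
\end{enumerate}
\end{claim}

\begin{proof}
There are $\binom{n-k}{|B|}\ge(k+1)\kappa n^{|B|}$ sets $S$ of size $k$ with $A\subseteq S\subseteq[n]\setminus B$.
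Choose $a_S\in S$ for each of them.
Since $\cU$ meets every obstruction, one of the at most $k+1$ maps
\[
S\mapsto S\qquad\text{and}\qquad S\mapsto S-a_S+b\quad(b\in B)
\]
sends at least $\kappa n^{|B|}$ of these sets into $\cU$.

If $A=\emptyset$, then $|B|=k\ge2$. The first map is injective and the others are at most $n$-to-one. So either $\emptyset$ or some $\{b\}\subseteq B$ is heavy, and (i) holds.

Otherwise, take any $a\in A$ and let $a_S=a$ for all $S$.
Now every map is injective, so either $A$ or some $A-a+b$ with $b\in B$ is heavy.
This gives~(i), unless $B=\{b\}$ and the heavy set is $A-a+b$. If that happens for every $a\in A$, we have~(ii).
\end{proof}

By~\eqref{eq:few} and~\eqref{eq:heavy}, only $O(\delta\nu)$ clauses of $N$ satisfy~(i).
For a variable $b$, let $\cM_b\subseteq M_b$ consist of those $A$ for which $A\ol b$ satisfies~(ii).
By (T2) and Lemma~\ref{lem:shadow}, $|\cM_b|\le\delta n|\partial\cM_b|$.
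Adding $b$ to any member of $\partial\cM_b$ gives a heavy set, so $\sum_b|\partial\cM_b|=O(\nu/n)$.
Hence only $O(\delta\nu)$ clauses satisfy~(ii), and altogether
\[
|N|=O(\delta\nu).
\]

Claim~\ref{claim:heavy} also shows that the variables of each clause of $N$ include a heavy set.
As $N$ is nonempty, \eqref{eq:heavy} gives $\nu\ge c_0n$ for some $c_0=c_0(k)>0$.

Given $\nu$, there are at most $n^{O(\nu/n)}=2^{o(\nu)}$ choices for the family of heavy sets.
By~\eqref{eq:heavy}, only $O(\nu)$ clauses have a heavy set among their variables, and $N$ consists of $O(\delta\nu)$ of these.
So by~\eqref{eq:binom} there are at most $2^{(O(\sqrt\delta)+o(1))\nu}$ choices for $N$, which is at most $2^{\nu/2^{k+2}}$ if $\delta$ is small.
Combining this with~\eqref{eq:cost}, the number of formulae in question is at most
\[
\sum_{\nu\ge c_0n}2^{\binom nk-\nu/2^{k+2}}=2^{\binom nk-\Omega(n)}.\qedhere
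\]
\end{proof}

\subsection{Bound on $I(n)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three numbers in the theorem are listed in nondecreasing order, and the first is at least~\eqref{eq:lower}. So we need only bound $I(n)$ from above.

Take $\delta$ from Lemma~\ref{lem:thin}.
Every minimal formula is obtained from a normalized one by negating one of the $2^n$ sets of variables.
A normalized minimal formula is monotone, or is counted in Lemma~\ref{lem:thick} or Lemma~\ref{lem:thin}. Hence
\[
I(n)\le2^n\Bigl(2^{\binom nk}+2^{\binom nk-\Omega(n)}+2^{\binom{n-1}{k-1}-2n}I(n-1)\Bigr).
\]
In terms of $\rho_n=I(n)/2^{n+\binom nk}$, this says that
\[
\rho_n\le1+2^{-\Omega(n)}+2^{-n-1}\rho_{n-1}
\]
for all large $n$. Thus the sequence $\rho_n$ is bounded, and the same inequality then gives $\rho_n\le1+2^{-\Omega(n)}$.
\end{proof}

\end{document}
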